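\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMBV}{\mathcal{M}_{\mathrm{BV}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
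\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the spectral data of a two-component Novikov equation:\\
from multipeakons to positive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $4\times4$ Lax operator of the hyperbolic two-component Novikov
equation when the momenta $m,n$ are arbitrary non-negative measures with finite
energy and a finite exponential moment at $+\infty$. We prove that the spectrum
is positive and simple, and we determine exactly which spectral data occur. The
answer is governed by the positive definiteness of a Pick matrix. If
$\log(dm/dn)$ has bounded variation, the data determine $m$ and $n$ within that
class, and the potentials are the $H^1$ limits of explicit multipeakons.
Boundedness of $\log(dm/dn)$ is not enough: we construct two different infinite
peakon trains with comparable amplitudes and identical data. For finitely many
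peakons, our results settle the two conjectures of Chang and Szmigielski. The
determinants in their inverse formulas are always positive, whereas their total
positivity criterion fails for every $N\geq3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{On peakons and inverse problems for strings}

The peaked solitons of the Camassa--Holm (CH) equation \cite{CH} can be computed
by inverse spectral methods. The spatial Lax operator is equivalent to an
inhomogeneous string, a multipeakon corresponds to finitely many point masses,
and these masses are recovered from a Stieltjes continued fraction \cite{BSS}.
Because the string is self-adjoint, one can go far beyond point masses with the
theories of Krein \cite{KK} and de Branges \cite{dB}. This was done for finite
measures by Eckhardt and Teschl \cite{ET}; for infinitely many peakons see
\cite{CEK}.

The Degasperis--Procesi equation and the Novikov equation \cite{Nov} lead instead
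to non-self-adjoint problems, namely the cubic string \cite{LS} and the dual cubic
string \cite{HLS}. Their discrete inverse problems are solved by determinants and,
in the Novikov case, also by Pfaffians \cite{Chang}. For all three scalar equations
the spectral data of pure peakons are unconstrained: any distinct positive
eigenvalues and any positive residues occur. This is no longer so for the system
considered here.

\subsection{On the two-component Novikov equation}

The system
\begin{equation}\label{eq:NV2}
\begin{gathered}
m_t+(uvm)_x+u_xvm=0,\qquad n_t+(uvn)_x+uv_xn=0,\\
m=u-u_{xx},\qquad n=v-v_{xx},
\end{gathered}
\end{equation}
which we call NV2, is due to Li \cite{Li}. Chang and Szmigielski \cite{CS} studied
its pure peakons
\[
(u,v)=\sum_{k=1}^N\mathbf m_ke^{-|x-x_k|},\qquad
x_1<\dots<x_N,\qquad \mathbf m_k=(m_k,n_k)>0 .
\]
Vector inequalities are understood componentwise. They attached to such a
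configuration $N$ simple positive eigenvalues $\la_j$ and residues
$\bb_j=(b_{j,1},b_{j,2})>0$, which evolve by $\bb_j(t)=\bb_j(0)e^{t/(2\la_j)}$.
We order the eigenvalues increasingly, and write
\begin{equation}\label{eq:Lambda}
\langle\mathbf a,\bb\rangle=a_1b_2+a_2b_1,\qquad
\Lambda_{ij}=\frac{\langle\bb_i,\bb_j\rangle}{\la_i+\la_j},\qquad
\Lambda_1(N)=(\Lambda_{ij})_{i,j=1}^N .
\end{equation}
Let $\Lambda_2(N)$ be $\Lambda_1(N)$ with the vector-valued column
$(\bb_i/\la_i)_{i=1}^N$ adjoined on the left.

The inverse theorem of \cite[Theorem 5.12]{CS} expresses $x_k$ and $\mathbf m_k$
through determinants. It assumes that the data are already known to come from
peakons and that certain determinants do not vanish. The set $\mathcal S(N)$ of
data that do come from peakons is found there for $N\leq2$. For larger $N$ the
paper gives a perturbative result and two conjectures:
\begin{enumerate}
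\item the determinants in the inverse formulas are positive on $\mathcal S(N)$
\cite[Conjecture 6.1]{CS};
\item $\mathcal S(N)$ consists of the data for which $\Lambda_2(N)$ is totally
positive \cite[Conjecture 6.5]{CS}.
\end{enumerate}
We know of no later publication that decides these conjectures, or that treats the
inverse problem for NV2 with general measures. The recent vector peakon theory of
\cite{HNS} concerns a different, Clifford algebra valued, string.

\subsection{Outline and highlights of this paper}

\noindent In Sec.~\ref{sec:string}, we set up the spectral problem on the class
$\cM$ of non-negative measures $m,n$ with $u,v\in H^1(\R)$ and
$\int e^x\,d(m+n)<\infty$. We encode it in a compact operator whose real part has
rank at most two.

\medskip
\noindent In Sec.~\ref{sec:weyl}, we prove that on all of $\cM$ the eigenvalues are
positive and simple and the residues are positive (Theorem~\ref{thm:forward}). The
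key observation is that $2\Lambda_1(N)$ is a Gram matrix of eigenfunctions.

\medskip
\noindent Sec.~\ref{sec:unique} contains the uniqueness theorem
(Theorem~\ref{thm:unique}). If $m=e^\theta n$ with $\theta$ of bounded variation,
then the eigenfunctions are complete, and $(m,n)$ is the only pair of least energy
with its spectral data. In particular, two such pairs with the same data coincide.

\medskip
\noindent In Sec.~\ref{sec:peakons}, we show that for every $N$ the set
$\mathcal S(N)$ is defined by the single condition that $\Lambda_1(N)$ be
\emph{positive definite} (Theorem~\ref{thm:finite}). We prove the first conjecture
and disprove the second for every $N\geq3$.

\medskip
\noindent In Sec.~\ref{sec:general}, we give necessary and sufficient conditions
for a finite or infinite sequence to be the spectral data of a pair in $\cM$
(Theorem~\ref{thm:range}), and we reconstruct the pairs of Sec.~\ref{sec:unique}
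from multipeakons (Theorem~\ref{thm:reconstruct}). Finally, we show that uniqueness
fails if $\theta$ is merely bounded (Theorem~\ref{thm:nonunique}).

\medskip
\noindent Appendix~\ref{app} contains two lemmas on entire functions. No proof
below depends on the results of \cite{CS}; we quote its formulas only to make the
reconstruction explicit.

\section{The spatial Lax operator and a two-component string}\label{sec:string}

\noindent\textbf{Notation}: $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(0,1)$,
and $a\otimes b$ is the operator $y\mapsto(y,b)a$. We let $H$ be the subspace of
functions of mean zero, $P$ the orthogonal projection onto $H$, and
$k_t=P\one_{(0,t)}$ for $0<t<1$. Thus
\begin{equation}\label{eq:k}
(y,k_t)=\int_0^ty\quad(y\in H),\qquad (k_s,k_t)=\min\{s(1-t),\,t(1-s)\},
\end{equation}
and the $k_t$ span a dense subspace of $H$. For $\bB$ locally of bounded variation,
$\bB^\av$ is the mean of its one-sided limits. We will use the product rule
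$d\langle\bB,\bB\rangle=2\langle d\bB,\bB^\av\rangle$.

\subsection{The string}

\begin{definition}
$\cM$ is the set of pairs of non-negative Radon measures $m=u-u_{xx}$,
$n=v-v_{xx}$ with $u,v\in H^1(\R)$ and $\int e^x\,d(m+n)<\infty$. The
\emph{energy} of the pair is $\|u\|_{H^1}^2+\|v\|_{H^1}^2$.
\end{definition}

Put $s=\frac12(1+\tanh x)$. Let $\bg=(g_1,g_2)$ be the image of the measure
$\cosh x\,(m,n)$ on $(0,1)$, and let $\ga(s)=(\gamma_1(s),\gamma_2(s))=\bg((s,1))$.
We have $s\cosh x=\frac12e^x$ and $(k_s,k_{s'})=e^{-|x-x'|}/(4\cosh x\cosh x')$.
Since $u=\frac12e^{-|\cdot|}*m$, Tonelli's theorem gives
\begin{equation}\label{eq:energy}
\int_0^1\gamma_1=\frac12\int e^x\,dm,\qquad \|P\gamma_1\|^2=\frac12\|u\|_{H^1}^2,
\end{equation}
and likewise for $\gamma_2$ and $v$. The same computation applies to inner products,
so the second identity also holds for differences.

Consequently $\cM$ is in bijection with the pairs $\ga$ of right-continuous
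non-increasing functions in $L^2(0,1)$ with $\ga(1-)=0$. We call such a pair a
\emph{string}. Pure $N$-peakons correspond to the \emph{$N$-peakon strings}
\[
\bg=\sum_{i=1}^N\bq_i\delta_{s_i},\qquad 0=s_0<s_1<\dots<s_N<s_{N+1}=1,\qquad\bq_i>0 .
\]
They form a convex open set $\mathcal P_N\subset\R^{3N}$.

The spatial Lax equation of \cite[Sec.~3.1]{CS} is
\[
\phi_{3,xx}-\phi_3=z\langle(m,n),\boldsymbol\phi_2^\av\rangle,\qquad
\boldsymbol\phi_{2,x}=z(m,n)\phi_3,
\]
with $\phi_3\sim e^x$ and $\boldsymbol\phi_2\to0$ at $-\infty$. Set $\la=-z^2$,
$\phi_3=2f(s)\cosh x$ and $h=f'$. For bounded $y$ define
\[
\bB_y(s)=\int_{(0,s]}\Big(\int_0^ry\Big)d\bg(r)=\int_0^s(\ga(t)-\ga(s))\,y(t)\,dt .
\]
The Lax equation becomes $\boldsymbol\phi_2=2z\bB_h$ and
$dh=-2\la\langle d\bg,\bB_h^\av\rangle$, with $f(0)=0$ and $h(0+)=1$. For $m=n$ this
is, up to scaling, the dual cubic string of \cite{HLS}.

Let $V$ be the Volterra operator with kernel
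\[
V(s,t)=(\gamma_1(t)-\gamma_1(s))(\gamma_2(t)-\gamma_2(s))\,\one_{t<s}.
\]
The product rule in $s$ and Fubini's theorem give
\begin{equation}\label{eq:dV}
d(Vy)=\langle d\bg,\bB_y^\av\rangle .
\end{equation}
Hence the initial value problem and the coefficients $A,\bB$ of \cite{CS} take the form
\begin{equation}\label{eq:hAB}
\boxed{\;h=1-2\la Vh,\qquad A(\la)=\int_0^1h,\qquad \bB(\la)=\int_0^1h\,\ga .\;}
\end{equation}
The \emph{eigenvalues} are the zeros of $A$, and the \emph{Weyl function} is
$\bW=-\bB/A$. We also put
\[
\psi(\la)=\frac{h(\la)}{A(\la)},\qquad h_t(\la)=(I+2\la V)^{-1}\one_{(t,1)},\qquad
\chi_t(\la)=\int_0^1h_t(\la)\qquad(0<t<1).
\]

\begin{lemma}\label{lem:volterra}
The function $h(\la)$ is entire with values in $L^\infty(0,1)$, and
$|h|\leq\exp(2|\la|\int\gamma_1\gamma_2)$. The function $h_t(\la)$ vanishes on
$(0,t)$ and is entire of order at most $1/3$.
\end{lemma}

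\begin{proof}
The first claim follows from the Neumann series and
$0\leq V(s,t)\leq\gamma_1(t)\gamma_2(t)$. In $V^\ell\one_{(t,1)}$ we integrate,
over a simplex of volume at most $1/\ell!$, a product of $\ell$ consecutive
increments of $\gamma_1$ and of $\gamma_2$ within $(t,1)$. By the
arithmetic-geometric mean inequality,
\[
|V^\ell\one_{(t,1)}|\leq\frac{(\gamma_1(t)\gamma_2(t))^\ell}{\ell^{2\ell}\,\ell!},
\]
which gives the order.
\end{proof}

\subsection{A compact operator}

The kernel $K(s,t)=2\gamma_1(t)\gamma_2(t)-2V(s,t)$ is non-negative, and
\begin{equation}\label{eq:K}
K(s,t)+K(t,s)=2\gamma_1(s)\gamma_2(t)+2\gamma_2(s)\gamma_1(t).
\end{equation}
So it is square integrable, and $T=PK|_H$ is a compact operator on $H$. For bounded
$y\in H$ we have $Ty=-2PVy$, while \eqref{eq:K} gives
\begin{equation}\label{eq:ReT}
\boxed{\;T+T^*=2\,(P\gamma_1\otimes P\gamma_2+P\gamma_2\otimes P\gamma_1).\;}
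\end{equation}

Let $\Sigma\subset(0,1)$ be the support of $g_1+g_2$, and let $H_\Sigma$ be the
closed span of $\{k_t:t\in\Sigma\}$. If $w\in H$ is orthogonal to $H_\Sigma$, its
primitive vanishes on $\Sigma$. Then $w=0$ a.e.\ on $\Sigma$, and $w$ has mean zero
on each component of $(0,1)\setminus\Sigma$. Thus $H_\Sigma$ contains every element
of $H$ that is constant on these components. In particular it contains $P\gamma_1$,
$P\gamma_2$, the range of $T$ and, by \eqref{eq:ReT}, the range of $T^*$. It follows
that $T=0$ on $H\ominus H_\Sigma$.

\begin{lemma}\label{lem:green}
If $A(\la)\neq0$, then $y_t(\la)=\chi_t(\la)\psi(\la)-h_t(\la)$ belongs to $H$, and
\[
(I-\la T)y_t(\la)=k_t,\qquad (y_t(\la),k_t)=\chi_t(\la)\int_0^t\psi(\la).
\]
\end{lemma}

\begin{proof}
The mean of $\psi$ is $1$, so $y_t\in H$. Apply $P$ to
$(I+2\la V)y_t=\chi_t/A-\one_{(t,1)}$ to get the first identity. The second holds
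because $h_t=0$ on $(0,t)$.
\end{proof}

\begin{lemma}\label{lem:cont}
Suppose that strings $\ga^{(\ell)}$ converge a.e.\ to a string $\ga$ and have a
common majorant in $L^2$. Then $T^{(\ell)}\to T$ in norm. Moreover
$h^{(\ell)}\to h$ in $L^2$, $A^{(\ell)}\to A$ and $\bB^{(\ell)}\to\bB$, locally
uniformly in $\la$.
\end{lemma}

\begin{proof}
Apply dominated convergence to the kernel $K$ and to each term of the Neumann series.
\end{proof}

The \emph{$\ell$-th discretization} of a string is obtained by discarding the mass
in $(0,1/\ell]$ and moving the mass in $(i/\ell,(i+1)/\ell]$ to the point $i/\ell$,
for $1\leq i<\ell$. These strings are bounded by $\ga$ and converge to it pointwise.
If we also add $\ell^{-2}(1,1)$ at each point $i/\ell$, we get peakon strings.
Lemma~\ref{lem:cont} applies to both sequences.

\section{Weyl functions and the forward spectral problem}\label{sec:weyl}

We begin with an identity whose diagonal case $\la=\mu$ appears in
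\cite[Sec.~3.4]{CS}.

\begin{proposition}\label{prop:gram}
If $\la,\mu$ are real zeros of $A$, then $Th(\la)=h(\la)/\la$ and
\[
\Big(\frac1\la+\frac1\mu\Big)(h(\la),h(\mu))=2\langle\bB(\la),\bB(\mu)\rangle .
\]
In particular, neither component of $\bB(\la)$ vanishes.
\end{proposition}

\begin{proof}
Since $A(0)=1$, the zeros are non-zero. We have $0\neq h(\la)\in H$, and applying
$P$ to \eqref{eq:hAB} gives $h=\la Th$. Now compute $((T+T^*)h(\la),h(\mu))$ from
\eqref{eq:ReT}. For the last claim take $\mu=\la$.
\end{proof}

Next, consider an $N$-peakon string. On the gap $(s_i,s_{i+1})$, of length $l_i$,
the function $h$ has a constant value $h^{[i]}$. By \eqref{eq:hAB}, $h^{[i]}$ is a
polynomial of degree $i$ in $-\la$ with non-negative coefficients. As $\la\to\infty$,
\begin{equation}\label{eq:leading}
h^{[i]}\sim-2\la\,q_{i,1}q_{i,2}\,l_{i-1}h^{[i-1]},\qquad
A\sim l_Nh^{[N]},\qquad \bB\sim l_{N-1}h^{[N-1]}\bq_N .
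\end{equation}
Thus $\deg A=N$, $\deg\bB=N-1$, and
\begin{equation}\label{eq:sumres}
\lim_{\la\to\infty}\la\bW(\la)=\frac{\bq_N}{2l_Nq_{N,1}q_{N,2}} .
\end{equation}

\begin{theorem}\label{thm:forward}
For every string, the eigenvalues $\la_1<\la_2<\cdots$ are positive and simple, and
\[
\boxed{\;\bb_j:=\operatorname{Res}\{\bW;\la_j\}>0.\;}
\]
\end{theorem}

\begin{proof}
We first show that the statement passes from peakon strings to their limits in the
sense of Lemma~\ref{lem:cont}. By Hurwitz's theorem the zeros of the limit $A$ are
positive. The approximating Weyl functions have the form $\sum_j\bb_j/(\la-\la_j)$
with $\bb_j>0$, so both components of the limit satisfy $\im W_a\leq0$ for
$\im\la>0$. Hence their poles are simple and have positive residues. By
Proposition~\ref{prop:gram}, a zero of $A$ of order $r$ is a pole of order $r$ of
both components. This proves the statement for the limit.

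The subset of $\mathcal P_N$ on which the statement holds is therefore closed. It is
also open, because $\deg A=N$ and simple real roots stay simple and real under small
real perturbations. We show by induction that it is not empty, starting from the
zero string.

Take an $(N-1)$-peakon string for which the statement holds, and add the mass
$\bq_N=(\varepsilon,\varepsilon)$ at a fixed point to the right of its support. As
$\varepsilon\to0$, there are $N-1$ simple real zeros of $A$ that converge to the old
ones, and their residues converge to the old residues. The remaining zero is real and
tends to infinity. It is positive because $A>0$ on $(-\infty,0]$. By
\eqref{eq:sumres} both components of the sum of all residues tend to $+\infty$, so
the last residue is positive for small $\varepsilon$.

Since $\mathcal P_N$ is connected, the statement holds on all of it. The general case
follows by discretization.
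\end{proof}

We call the finite or infinite sequence $\{\la_j,\bb_j\}$ the \emph{spectral data}.
For any such sequence with $\Lambda_1(N)$ positive definite, set
\begin{equation}\label{eq:EN}
\cE_N=\sum_{a=1}^2\sum_{i,j=1}^N
\frac{b_{i,a}}{\la_i}\,\big(\Lambda_1(N)^{-1}\big)_{ij}\,\frac{b_{j,a}}{\la_j}.
\end{equation}
We normalize the eigenfunctions by $e_j=-h(\la_j)/(\la_jA'(\la_j))$, and denote their
closed span by $H_0\subset H_\Sigma$. Proposition~\ref{prop:gram} and \eqref{eq:hAB}
now read
\begin{equation}\label{eq:gram}
\boxed{\;Te_j=\frac{e_j}{\la_j},\qquad(e_i,e_j)=2\Lambda_{ij},\qquad
(e_j,P\gamma_a)=\frac{b_{j,a}}{\la_j}.\;}
\end{equation}
The residue of $\psi$ at $\la_j$ is $-\la_je_j$.

\begin{corollary}\label{cor:necessary}
For every string the following hold.
\begin{enumerate}
\item Each $\Lambda_1(N)$ is positive definite, and
$\cE_N\leq\|u\|^2_{H^1}+\|v\|^2_{H^1}$.
\item $\sum_j\bb_j/\la_j\leq\int_0^1\ga$.
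\item $\|\psi(\la)-1\|\leq2|\la|^2|\im\la|^{-1}\int_0^1\gamma_1\gamma_2$ for
non-real $\la$.
\end{enumerate}
For an $N$-peakon string, $e_1,\dots,e_N$ is a basis of $H_\Sigma$, and the
inequalities in the first two items are equalities.
\end{corollary}

\begin{proof}
Eigenvectors with distinct eigenvalues are independent, so their Gram matrix is
positive definite. If $\Pi_N$ is the projection onto the span of $e_1,\dots,e_N$,
then \eqref{eq:gram} gives
\begin{equation}\label{eq:bessel}
\cE_N=2\|\Pi_NP\gamma_1\|^2+2\|\Pi_NP\gamma_2\|^2 .
\end{equation}
With \eqref{eq:energy} this proves the first item. For an $N$-peakon string
$\dim H_\Sigma=N$, which gives the basis property and equality.

For such a string we also have $\sum_j\bb_j/\la_j=-\bW(0)=\int\ga$. Under
discretization each eigenvalue and its residue are limits of approximating ones, so
the second item follows from Fatou's lemma.

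For a peakon string $\psi$ is rational and bounded at infinity, with $\psi(0)=1$. Hence
\begin{equation}\label{eq:psi}
\psi(\la)=1+\sum_{j=1}^N\frac{\la}{\la_j-\la}\,e_j .
\end{equation}
Differentiating at $\la=0$ gives $\sum_je_j/\la_j=-2PV1$, whose norm is at most
$2\int\gamma_1\gamma_2$. Since all $(e_i,e_j)$ are positive,
\[
\Big\|\sum_jc_j\frac{e_j}{\la_j}\Big\|\leq\max_j|c_j|\,\Big\|\sum_j\frac{e_j}{\la_j}\Big\| .
\]
Take $c_j=\la\la_j/(\la_j-\la)$ and use $\la_j/|\la_j-\la|\leq|\la|/|\im\la|$. This
proves the third item for peakon strings, and Lemma~\ref{lem:cont} extends it to all
strings.
\end{proof}

\section{Inverse spectral problem: uniqueness}\label{sec:unique}

\begin{definition}
$\cMBV$ is the set of pairs in $\cM$ such that $m=e^\theta n$ for some function
$\theta:\R\to\R$ of bounded variation.
\end{definition}

No smoothness is required of $n$, which may have atomic, singular continuous and
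absolutely continuous parts. All pure multipeakons belong to $\cMBV$. From now on we
view $\theta$ as a function of $s$.

\subsection{A resolvent estimate}

If $m=n$, then \eqref{eq:ReT} is non-negative, and the resolvent of $T$ is bounded in
sectors around the negative axis. In general \eqref{eq:ReT} is indefinite. We control
its negative part by the variation of $\theta$. The function $\Delta$ in the proof is
a characteristic function in the spirit of Liv\v sic and Brodski\u\i\ \cite{Br}. Let
\[
\Omega=\{\la\neq0:|\arg(-\la)|\leq\pi/3\},\qquad R(\la)=(I-\la T)^{-1}.
\]

\begin{proposition}\label{prop:resolvent}
Let $(m,n)\in\cMBV$ and $\Theta=\Var\theta+2\sup|\theta|$. Then $R(\la)$ exists on
$\Omega$, and
\[
\boxed{\;\|R(\la)\|\leq2+e^{4\Theta},\qquad\la\in\Omega.\;}
\]
\end{proposition}

\begin{proof}
A uniform bound on inverses passes to norm limits. So it suffices to prove the
estimate, with the same $\Theta$, for the discretizations. These are peakon strings
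or the zero string, so by Corollary~\ref{cor:necessary} the spectrum of $T$ lies in
$[0,\infty)$. Write $\zeta=-1/\la$, so that $R(\la)=\zeta(\zeta+T)^{-1}$.

\smallskip
\emph{Step 1: reduction to a scalar function.}
Put $\xi_\pm=P(\gamma_1\pm\gamma_2)$ and $T_1=T+\xi_-\otimes\xi_-$. By \eqref{eq:ReT},
\[
T_1+T_1^*=\xi_+\otimes\xi_++\xi_-\otimes\xi_- .
\]
Hence for $\re\zeta>0$ the operator $R_1=(\zeta+T_1)^{-1}$ exists and has norm at most
$1/\re\zeta$. For $y=R_1\xi_-$ we have
\[
\re(y,\xi_-)=\re((\zeta+T_1)y,y)\geq\re\zeta\,\|y\|^2+\tfrac12|(y,\xi_-)|^2 .
\]
Therefore $\Delta(\zeta)=1-(R_1\xi_-,\xi_-)$ satisfies
$|\Delta|^2+2\re\zeta\,\|R_1\xi_-\|^2\leq1$. In the same way
$2\re\zeta\,\|R_1^*\xi_-\|^2\leq1$. Since $\zeta+T$ is invertible, $\Delta\neq0$ and
\[
(\zeta+T)^{-1}=R_1+\frac{R_1\xi_-\otimes R_1^*\xi_-}{\Delta}.
\]
It follows that
\begin{equation}\label{eq:Delta}
\frac1\Delta=1+((\zeta+T)^{-1}\xi_-,\xi_-),\qquad
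\|R(\la)\|\leq\frac{|\zeta|}{\re\zeta}\Big(1+\frac1{2|\Delta(\zeta)|}\Big).
\end{equation}

\emph{Step 2: $1/|\Delta(\zeta)|\leq e^\Theta$ for $\zeta>0$.}
Now let $y=(\zeta+T)^{-1}\xi_-$, which is a real step function. Put
\[
f(s)=\int_0^sy,\qquad \mathbf C=(\alpha,\beta)=(\tfrac12,-\tfrac12)+\bB_y .
\]
Then $d\mathbf C=f\,d\bg$. By \eqref{eq:Delta}, $\alpha-\beta$ equals $1$ at $s=0$
and $1/\Delta$ at $s=1$. Differentiating $\zeta y-2PVy=\xi_-$ with the help of
\eqref{eq:dV} gives $\zeta\,dy=2\langle d\bg,\mathbf C^\av\rangle$. Hence
\[
\zeta\,d(fy)=\zeta y^2ds+d\langle\mathbf C,\mathbf C\rangle .
\]
At every zero $t$ of $f$ we thus have
$2\alpha(t)\beta(t)=-\frac12-\zeta\int_0^ty^2<0$. At such a point
$|\alpha-e^\vartheta\beta|=|\alpha|+e^\vartheta|\beta|$ for all real $\vartheta$, and so
\begin{equation}\label{eq:turn}
|\alpha-e^{\vartheta'}\beta|\leq e^{|\vartheta'-\vartheta|}\,|\alpha-e^{\vartheta}\beta| .
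\end{equation}

Cut $[0,1]$ at finitely many zeros of $f$ into intervals on which $f$ does not change
sign. Number from left to right, by $k=1,\dots,L$, those on which $\mathbf C$ is not
constant. On the $k$-th one the increment of $\mathbf C$ is, up to sign, a positive
combination of the masses $\bq_i$ in its interior. So it is proportional to
$(e^{\vartheta_k},1)$, where $\vartheta_k$ lies between the infimum and the supremum of
$\theta$ over the cells from which these masses were collected. These groups of cells
are disjoint and ordered. The sum
\[
|\vartheta_1|+\sum_{k<L}|\vartheta_{k+1}-\vartheta_k|+|\vartheta_L|
\]
is convex in each $\vartheta_k$. It is therefore largest when each $\vartheta_k$ is an
infimum or a supremum, and then it is at most $\Theta$.

The quantity $\alpha-e^{\vartheta_k}\beta$ has the same value at both ends of the
$k$-th interval. Start with $\vartheta=0$ at $s=0$, change $\vartheta$ at the cuts by
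means of \eqref{eq:turn}, and finish with $\vartheta=0$ at $s=1$. This gives
$1/|\Delta|\leq e^\Theta$.

\smallskip
\emph{Step 3: extension to the sector.}
The function $-\log|\Delta|$ is harmonic and non-negative for $\re\zeta>0$. If
$|\arg\zeta|\leq\pi/3$, then $\big|\frac{\zeta-|\zeta|}{\zeta+|\zeta|}\big|\leq1/\sqrt3$,
and Harnack's inequality gives
\[
-\log|\Delta(\zeta)|\leq-(2+\sqrt3)\log\big|\Delta(|\zeta|)\big|\leq4\Theta .
\]
Insert this into \eqref{eq:Delta} and use $|\zeta|/\re\zeta\leq2$.
\end{proof}

\begin{lemma}\label{lem:decay}
If $(m,n)\in\cMBV$ and $y\in H_\Sigma$, then $R(\la)y\to0$ as $\la\to-\infty$.
\end{lemma}

\begin{proof}
Since $R(\la)T=(R(\la)-I)/\la$, Proposition~\ref{prop:resolvent} gives the claim on the
closure of the range of $T$. It remains to show that a real $w\in\ker T^*$ is orthogonal
to $H_\Sigma$. Put
\[
f(t)=\int_t^1w,\qquad \mathbf C(t)=(\alpha(t),\beta(t))=\int_{(t,1)}f\,d\bg .
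\]
The equation $T^*w=0$ says that $\int_t^1V(s,t)w(s)\,ds$ is constant in $t$. As in
\eqref{eq:dV}, its differential is $-\langle d\bg,\mathbf C^\av\rangle$, so this measure
vanishes. Multiplying it by $f$ gives $d\langle\mathbf C,\mathbf C\rangle=0$, and hence
$\alpha\beta\equiv0$.

Let $t_1\in[0,1]$ be minimal such that $\mathbf C=0$ on $(t_1,1)$, and suppose that
$t_1>0$. If $\bg$ has an atom $\bq$ at $t_1$, then $f(t_1)\langle\bq,\bq\rangle=0$. As
$\bq>0$, this forces $f(t_1)=0$. In every case $\mathbf C(t_1-)=0$.

Let $\rho=e^\theta$ and $\rho_0=\rho(t_1-)>0$. Choose an interval
$U=(t_1-\varepsilon,t_1)$ on which $\Var_U\rho\leq\rho_0/4$. For $t\in U$,
\[
\rho_0|\beta(t)|\leq|\alpha(t)-\rho_0\beta(t)|
=\Big|\int_{(t,t_1)}(\rho-\rho_0)\,d\beta\Big|
\leq2\Var_U\rho\,\sup_U|\beta|\leq\frac{\rho_0}2\sup_U|\beta| .
\]
The first inequality uses $\alpha\beta=0$. For the second, write $\rho-\rho_0$ as a
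difference of two non-increasing functions vanishing at $t_1-$, and integrate over their
level sets, which are intervals. Thus $\beta=\alpha=0$ on $U$, contrary to the choice of
$t_1$.

So $\mathbf C\equiv0$. By continuity $f=0$ on $\Sigma$, which means that
$w\perp H_\Sigma$.
\end{proof}

\subsection{Comparison of two strings}

Let $\ga$ and $\tilde\ga$ have the same spectral data; a tilde marks objects that belong
to $\tilde\ga$. By \eqref{eq:gram} there is a partial isometry $J$ of $H$, with initial
space $\tilde H_0$ and final space $H_0$, such that $J\tilde e_j=e_j$.

The next proof compares two entire functions that cannot be large at the same time. This
idea comes from de Branges' ordering theorem \cite{dB}. Products of solutions of two
different problems are used in a similar way in \cite{Ben}; see also the coupling problem
of \cite{Eck}.

\begin{proposition}\label{prop:compare}
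Let $\ga$ correspond to a pair in $\cMBV$. Suppose that
\begin{enumerate}
\item[(a)] $\tilde R(\la)$ exists and is uniformly bounded on $\Omega$;
\item[(b)] $(\tilde R(\la)y,w)\to0$ as $\la\to-\infty$, for all $y\in H$ and
$w\in\tilde H_0$.
\end{enumerate}
Then $J^*k_t=k_t$ for every $t\in\Sigma$.
\end{proposition}

\begin{proof}
Fix $t\in\Sigma$ and $s\in(0,1)$, and define
\begin{align*}
X(\la)&=\chi_t(\la)\int_0^s\tilde\psi(\la),&\Phi(\la)&=X(\la)-(y_t(\la),Jk_s),\\
\tilde X(\la)&=\tilde\chi_s(\la)\int_0^t\psi(\la),&
\tilde\Phi(\la)&=\tilde X(\la)-(\tilde y_s(\la),J^*k_t).
\end{align*}
By the definition of $y_t$,
\[
\Phi=\chi_tD+(h_t,Jk_s),\qquad D(\la)=\int_0^s\tilde\psi(\la)-(\psi(\la),Jk_s).
\]
The possible poles of $D$ are simple, with residues
$-\la_j[(\tilde e_j,k_s)-(e_j,Jk_s)]=0$. So $D$ is entire. By
Corollary~\ref{cor:necessary}(3) and Lemma~\ref{lem:poly} it is a polynomial.
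Lemma~\ref{lem:volterra} now shows that $\Phi$ is entire of order at most $1/3$. The same
holds for $\tilde\Phi$.

On $\Omega$, Lemma~\ref{lem:green} gives
\begin{gather*}
X-\Phi=(Rk_t,Jk_s),\qquad\tilde X-\tilde\Phi=(\tilde Rk_s,J^*k_t),\\
X\tilde X=(Rk_t,k_t)\,(\tilde Rk_s,k_s).
\end{gather*}
By Proposition~\ref{prop:resolvent}, Lemma~\ref{lem:decay}, (a) and (b), these three
functions are bounded on $\Omega$ and tend to $0$ as $\la\to-\infty$. Hence
$\min(|\Phi|,|\tilde\Phi|)$ is bounded on $\Omega$. By Lemma~\ref{lem:two}, one of
$\Phi,\tilde\Phi$ is constant.

We claim that one of them is zero. Suppose, say, that $\Phi\equiv c\neq0$. Along the
negative axis $X\to c$, so $\tilde X\to0$ and $\tilde\Phi\to0$. An entire function of
order less than $1/2$ that is bounded on a ray is constant, so $\tilde\Phi\equiv0$. The
other case is symmetric.

Evaluating at $\la=0$, we find that $(k_t,Jk_s)$ equals $s(1-t)$ or $t(1-s)$. It cannot
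exceed $\|k_t\|\,\|k_s\|$, which is the geometric mean of these two numbers. So it equals
the smaller one, which is $(k_t,k_s)$ by \eqref{eq:k}. Since $s$ is arbitrary,
$J^*k_t=k_t$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $(m,n)\in\cMBV$.
\begin{enumerate}
\item The eigenfunctions are complete, that is, $H_0=H_\Sigma$. Consequently
\[
\boxed{\;\|u\|_{H^1}^2+\|v\|_{H^1}^2=\sup_N\cE_N .\;}
\]
\item Every other pair in $\cM$ with the same spectral data has strictly larger energy.
\item The spectral map is injective on $\cMBV$.
\end{enumerate}
\end{theorem}

\begin{proof}
First take $\tilde\ga=\ga$, so that $J$ is the projection onto $H_0$. Condition (a) is
Proposition~\ref{prop:resolvent}. Condition (b) follows from Lemma~\ref{lem:decay},
because $R(\la)$ is the identity on $H\ominus H_\Sigma$, which is orthogonal to $H_0$.
Proposition~\ref{prop:compare} gives $k_t\in H_0$ for $t\in\Sigma$. Thus $H_0=H_\Sigma$.
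This space contains $P\gamma_1$ and $P\gamma_2$, so the energy formula follows from
\eqref{eq:bessel}.

Now let $\tilde\ga$ have the same data and energy at most $\sup_N\cE_N$. By
\eqref{eq:bessel}, $P\tilde\gamma_a\in\tilde H_0$ for $a=1,2$. Then \eqref{eq:gram} gives
$P\tilde\gamma_a=J^*P\gamma_a$. By \eqref{eq:ReT}, the space $\tilde H_0$ is invariant
under $\tilde T^*$ as well as $\tilde T$, and $\tilde T$ is skew-adjoint on its orthogonal
complement. On that complement $\|\tilde R(\la)\|\leq2$ for $\la\in\Omega$. On
$\tilde H_0$ we have $\tilde T=J^*TJ$, and hence $\tilde R=J^*RJ$.

So (a) and (b) hold, and $J^*$ is the identity on $H_\Sigma$. Therefore
$P\tilde\ga=P\ga$. Both strings vanish at $s=1$, so $\tilde\ga=\ga$. This proves the
second item, and the third follows from the first two.
\end{proof}

\section{Multipeakons}\label{sec:peakons}

\subsection{Characterization of the spectral data}

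Existence, here and in Sec.~\ref{sec:general}, rests on the following compactness
property.

\begin{lemma}\label{lem:compact}
Let $\ga^{(\ell)}$ be strings that are bounded in $L^2$. Then there are a string $\ga$ and
a constant vector $\mathbf c\geq0$ such that, along a subsequence,
$\ga^{(\ell)}\to\ga+\mathbf c$ a.e.\ and weakly in $L^2$, and
\[
\bW^{(\ell)}(\la)\to\bW(\la)-\mathbf c\qquad\text{for all }\la<0 .
\]
\end{lemma}

\begin{proof}
Monotonicity gives $\gamma_a^{(\ell)}(s)\leq Cs^{-1/2}$. Helly's theorem yields a
subsequence that converges pointwise, and hence strongly in $L^1$ and weakly in $L^2$.
Off a countable set the limit has the form $\ga+\mathbf c$.

Fix $\la<0$. The functions $h^{(\ell)}$ are non-decreasing in $s$, and
$1\leq h^{(\ell)}\leq C$ by Lemma~\ref{lem:volterra}. Every subsequence thus has a further
subsequence with a pointwise limit $h_\infty$. Let $s'<s$ be continuity points of $\ga$.
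For $t<s'$ the difference $V^{(\ell)}(s,t)-V^{(\ell)}(s',t)$ is affine in
$\ga^{(\ell)}(t)$, with convergent coefficients. For $t>s'$ it is uniformly bounded. So it
converges to $V(s,t)-V(s',t)$ in $L^1(dt)$.

Subtract the equations \eqref{eq:hAB} at $s$ and $s'$ and pass to the limit. We find that
$h_\infty+2\la Vh_\infty$ is constant a.e. Thus $h_\infty$ is a multiple of $h$, and the
multiple is non-zero because $h_\infty\geq1$. Therefore
\[
\bW^{(\ell)}(\la)=-\frac{\int h^{(\ell)}\ga^{(\ell)}}{\int h^{(\ell)}}
\longrightarrow-\frac{\int h\,(\ga+\mathbf c)}{\int h}=\bW(\la)-\mathbf c .
\]
This limit does not depend on the further subsequence.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $N\geq1$, $0<\la_1<\dots<\la_N$ and $\bb_1,\dots,\bb_N>0$. Then
\[
\boxed{\;\{\la_j,\bb_j\}_{j=1}^N\in\mathcal S(N)\iff
\Lambda_1(N)\text{ is positive definite}.\;}
\]
Moreover, the spectral map $\mathcal P_N\to\mathcal S(N)$ is a homeomorphism.
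\end{theorem}

\begin{proof}
Let $\mathcal D\subset\R^{3N}$ be the open set of data with $\Lambda_1(N)$ positive
definite. For fixed $\la_j$ and $b_{j,2}$ this condition is convex in $(b_{j,1})_j$. It
holds at $b_{j,1}=b_{j,2}$, because the Cauchy matrix $(1/(\la_i+\la_j))$ is positive
definite. Hence $\mathcal D$ is connected.

The spectral map $\mathcal P_N\to\mathcal D$ is continuous, and it is injective by
Theorem~\ref{thm:unique}. By invariance of domain it is a homeomorphism onto an open
subset. It remains to show that this subset is closed in $\mathcal D$.

Suppose that the data of $\ga^{(\ell)}\in\mathcal P_N$ converge in $\mathcal D$. The
equalities in Corollary~\ref{cor:necessary} bound $\int\ga^{(\ell)}$ and
$\|P\gamma_a^{(\ell)}\|$, so Lemma~\ref{lem:compact} applies. The limit string has at most
$N$ points in its support. Its Weyl function is $\mathbf c+\sum_j\bb_j/(\la-\la_j)$, formed
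from the limit data. So it has these data, and $A$ has a non-zero coefficient of some degree
$k\geq N$. That coefficient is
\[
(-2)^k\int_{0<t_0<\dots<t_k<1}\ \prod_{i=1}^kg_1((t_{i-1},t_i])\,g_2((t_{i-1},t_i])\,
dt_0\cdots dt_k .
\]
Thus there are $k$ disjoint intervals, each charged by both $g_1$ and $g_2$. This forces
exactly $N$ support points, each with two positive masses, so the limit is in $\mathcal P_N$.
\end{proof}

\begin{remark}
With $\rho_j=b_{j,1}/b_{j,2}$, the condition says that the matrix
$\big((\rho_i+\rho_j)/(\la_i+\la_j)\big)$ is positive definite. This is the Pick matrix for
interpolating $\la_j\mapsto\rho_j$ by a holomorphic self-map of the right half-plane. It is
also known as an anti-L\"owner matrix \cite{Aud}. The condition involves only $\la_j$ and
$\rho_j$, which are constants of motion.
\end{remark}

\subsection{The two conjectures}

Following \cite{CS}, put $\boldsymbol\beta_i=\sum_p\la_p^i\bb_p$ and
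$I_{i,j}=\sum_{p,r}\la_p^i\la_r^j\Lambda_{pr}$. Let $F_0^{(i,j)}=1$ and
\[
F_k^{(i,j)}=\det(I_{i+p,j+r})_{p,r=0}^{k-1},\qquad
\mathbf G_k^{(1,0)}=\det\big(\boldsymbol\beta_p,\ I_{p+1,0},\ \dots,\ I_{p+1,k-2}\big)_{p=0}^{k-1},
\]
where the second determinant is taken componentwise.

\begin{theorem}\label{thm:dets}
On $\mathcal S(N)$ the determinants $F_k^{(0,0)}$, $F_k^{(1,1)}$, $F_k^{(1,0)}$ and
$\mathbf G_k^{(1,0)}$ are positive for $1\leq k\leq N$. Thus \cite[Conjecture 6.1]{CS} is true.
\end{theorem}

\begin{proof}
Let $w_i=\sum_j\la_j^ie_j$. By \eqref{eq:gram}, $(w_i,w_j)=2I_{i,j}$ and
$(w_{p+1},P\ga)=\boldsymbol\beta_p$. Any $N$ consecutive $w_i$ are independent, so
$F_k^{(0,0)}$ and $F_k^{(1,1)}$ are positive multiples of non-zero Gram determinants.

By \eqref{eq:psi}, $\psi=1-\sum_{i\geq0}\la^{-i}w_i$ near infinity. By \eqref{eq:leading}, on
the gap $(s_{N-i},s_{N-i+1})$ the function $\psi$ is asymptotic to a positive multiple of
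$(-\la)^{-i}$. So the coefficient of $\la^{-i}$ in $\psi$ vanishes on $(0,s_{N-i})$ and has
sign $(-1)^i$ on the next gap.

Write $\kappa_l=k_{s_{N-l}}$. By \eqref{eq:k}, the matrix
$L=((w_{p+1},\kappa_l))_{p,l=0}^{k-1}$ is lower triangular, and its $p$-th diagonal entry has
sign $(-1)^p$. Also $(w_{p+1},\kappa_l)=0$ for $p<k\leq l$. In the basis
$\kappa_0,\dots,\kappa_{N-1}$ of $H_\Sigma$, the coefficient of $\kappa_l$ in a step function
is minus its jump at $s_{N-l}$. Hence
\[
w_r=\sum_{l\leq r}c_{rl}\kappa_l\ \text{ with }\ (-1)^rc_{rr}>0,\qquad
P\ga=\sum_l\bq_{N-l}\kappa_l .
\]
It follows that
\[
2^kF_k^{(1,0)}=\det L\prod_{r=0}^{k-1}c_{rr}>0,\qquad
2^{k-1}\mathbf G_k^{(1,0)}=(-1)^{k-1}\det L\prod_{r=0}^{k-2}c_{rr}\cdot\bq_{N-k+1}>0 .\qedhere
\]
\end{proof}

By \cite[Theorem 5.12]{CS}, for data in $\mathcal S(N)$ with non-zero $F_k^{(1,0)}$ the peakons
are recovered from
\begin{equation}\label{eq:formulas}
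\mathbf m_{N-k+1}e^{-x_{N-k+1}}=\frac{F_{k-1}^{(1,1)}\mathbf G_k^{(1,0)}}{2F_k^{(1,0)}F_{k-1}^{(1,0)}},
\qquad
\mathbf m_{N-k+1}e^{x_{N-k+1}}=\frac{F_k^{(0,0)}\mathbf G_k^{(1,0)}}{F_k^{(1,0)}F_{k-1}^{(1,0)}} .
\end{equation}
Theorems~\ref{thm:finite} and~\ref{thm:dets} show that these formulas apply whenever
$\Lambda_1(N)$ is positive definite, and that they produce every pure multipeakon.

\begin{corollary}\label{cor:TP}
Total positivity of $\Lambda_2(N)$ is sufficient for membership in $\mathcal S(N)$, but it is not
necessary for any $N\geq3$. Thus \cite[Conjecture 6.5]{CS} is false for every $N\geq3$.
\end{corollary}

\begin{proof}
Sufficiency follows from Sylvester's criterion. For the converse, take $\la_j=2j-1$ and
$\bb_j=(1+\la_j,1)$. Then $\Lambda_{ij}=1+2/(\la_i+\la_j)$, which is positive definite, so these
data lie in $\mathcal S(N)$. The minor of $\Lambda_2(N)$ in rows $2,3$ and the first two columns
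has first component
\[
\det\begin{pmatrix}4/3&3/2\\6/5&4/3\end{pmatrix}=-\frac1{45}<0 .\qedhere
\]
\end{proof}

\section{General measures}\label{sec:general}

\subsection{Existence and reconstruction}

\begin{theorem}\label{thm:range}
Let $0<\la_1<\la_2<\cdots$ be a finite sequence or a sequence tending to infinity, and let
$\bb_j>0$. Then $\{\la_j,\bb_j\}$ is the spectral data of a pair in $\cM$ if and only if
\[
\boxed{\;\text{every }\Lambda_1(N)\text{ is positive definite},\qquad
\sum_j\frac{\bb_j}{\la_j}<\infty,\qquad\sup_N\cE_N<\infty .\;}
\]
In that case the least energy of a pair with these data is $\sup_N\cE_N$, and it is attained.
\end{theorem}

\begin{proof}
Necessity and the lower bound for the energy are contained in Corollary~\ref{cor:necessary}.

Conversely, Theorem~\ref{thm:finite} provides an $N$-peakon string $\ga^{(N)}$ with data
$\{\la_j,\bb_j\}_{j\leq N}$. Its energy is $\cE_N$, and $\int\ga^{(N)}=\sum_{j\leq N}\bb_j/\la_j$.
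This settles the case of a finite sequence.

For an infinite sequence the $\ga^{(N)}$ are bounded in $L^2$. Lemma~\ref{lem:compact} gives a
string $\ga$ with
\[
\bW(\la)=\mathbf c+\sum_j\frac{\bb_j}{\la-\la_j}
\]
for $\la<0$. Both sides are meromorphic, so the identity holds everywhere. By
Theorem~\ref{thm:forward} every eigenvalue is a pole of $\bW$, so $\ga$ has exactly the prescribed
data. By weak lower semicontinuity its energy is at most $\sup_N\cE_N$.
\end{proof}

\begin{theorem}\label{thm:reconstruct}
Let $(m,n)\in\cMBV$. Let $(u_N,v_N)$ be the pure $N$-peakon given by \eqref{eq:formulas} for the
first $N$ eigenvalues and residues of $(m,n)$. If there are exactly $N$ eigenvalues, then
$(u,v)=(u_N,v_N)$. If there are infinitely many, then
\[
\boxed{\;(u_N,v_N)\to(u,v)\quad\text{in }H^1(\R)\times H^1(\R).\;}
\]
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:unique}(3). For the second, the preceding proof shows that
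every subsequence of $P\ga^{(N)}$ has a further subsequence converging weakly to some $P\tilde\ga$,
where $\tilde\ga$ has the same data as $\ga$ and the least possible energy. By
Theorem~\ref{thm:unique}, $\tilde\ga=\ga$. So the whole sequence converges weakly to $P\ga$.

The energies $\cE_N$ increase to the energy of $\ga$, by \eqref{eq:bessel} and
Theorem~\ref{thm:unique}(1). Hence the convergence is strong, and \eqref{eq:energy} gives the claim.
\end{proof}

\subsection{Two peakon trains with the same spectral data}

We now show that bounded variation of $\theta$ cannot be replaced by boundedness in
Theorem~\ref{thm:unique}. We push a local defect to infinity by a sequence of moves that preserve
$A$ and $\bB$. The construction is modelled on the braid limits of Lam and Pylyavskyy \cite{LP}.

\begin{lemma}\label{lem:move}
Let two strings agree a.e.\ outside an interval $U=(a,b)$. Suppose that on $U$ their second
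components equal the same constant, and that $\int_U\gamma_1$ and $\int_U\gamma_1^2$ are the same
for both. Then they have the same $A$ and $\bB$. The same is true with the components interchanged.
\end{lemma}

\begin{proof}
The functions $h$ agree on $(0,a)$. Since $V=0$ on $U\times U$, we have $h=c_0+c_1\gamma_1$ on $U$,
with the same $c_0(\la)$ and $c_1(\la)$ for both strings. So $\int_Uh$ and $\int_Uh\gamma_1$ agree.
For $s>b$ and $t\in U$ the kernel $V(s,t)$ is affine in $\gamma_1(t)$. Hence $U$ enters the equation
for $h$ on $(b,1)$, and the formulas for $A$ and $\bB$, only through these two integrals.
\end{proof}

\begin{theorem}\label{thm:nonunique}
There are two different pairs in $\cM$ with the same $A$ and $\bB$, and hence the same spectral
data, each of the form
\[
(u,v)=\sum_{k\in\mathbf Z}(m_k,n_k)e^{-|x-x_k|},\qquad m_k,n_k>0,\qquad
\frac1{21}\leq\frac{m_k}{n_k}\leq21,
\]
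with $x_k\to\pm\infty$ as $k\to\pm\infty$ and $\sum_ke^{|x_k|}(m_k+n_k)<\infty$.
\end{theorem}

\begin{proof}
We first describe the move. Suppose that consecutive support points $r_1<r_2<r_3$ of $\bg$ carry
the masses
\[
(\mu,0),\qquad(0,\nu),\qquad(\nu/2,\nu/2).
\]
Put
\[
w=\frac{r_3-r_2}{r_3-r_1},\qquad\eta=\frac{w\nu}{3-2w},\qquad w'=\frac{4w(1-w)}{9-8w}.
\]
Then $0<\eta<\nu$ and $0<w'<w$. Move $r_2$ to $r_2'=r_3-w'(r_3-r_1)\in(r_2,r_3)$, and replace the
masses by
\[
(\mu,\eta),\qquad(0,\tfrac32\nu-\eta),\qquad(\nu/2,0).
\]
The total masses are unchanged, and $\gamma_1$ is constant on $(r_1,r_3)$. On that interval,
$\gamma_2(r_1-)-\gamma_2$ took the values $0$ and $\nu$ on fractions $1-w$ and $w$ of the length.
It now takes the values $\eta$ and $\frac32\nu$ on fractions $1-w'$ and $w'$. Direct substitution
gives
\[
(1-w')\eta+\tfrac32w'\nu=w\nu,\qquad(1-w')\eta^2+\tfrac94w'\nu^2=w\nu^2 .
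\]
By Lemma~\ref{lem:move}, the move preserves $A$ and $\bB$.

Now let $s_k=1-\frac23\,2^{-k}$ and $s_{1-k}=1-s_k$ for $k\geq0$, so that $s_0=\frac13$ and
$s_1=\frac23$. Define $\bg^0$ by placing $(\frac12,0)$ at $s_0$, $(0,\frac12)$ at $s_1$, and
$2^{-k}(1,1)$ at both $s_k$ and $s_{1-k}$ for $k\geq2$.

For $k=0,1,2,\dots$ in turn, apply the move to the points numbered $k,k+1,k+2$, interchanging the
components when $k$ is odd. By induction, just before the $k$-th move the masses have the required
form, with
\[
\nu=2^{-k-1},\qquad\nu\leq\mu\leq3\nu,\qquad r_1\in[s_k,s_{k+1}),\qquad r_2=s_{k+1},\qquad r_3=s_{k+2}.
\]
Hence $w\geq\frac13$ and $\nu/7\leq\eta<\nu$. After this move the $k$-th point is never changed
again. Its two masses $\mu$ and $\eta$ are positive, and $1\leq\mu/\eta\leq21$.

The successive strings are uniformly bounded and converge pointwise. By Lemma~\ref{lem:cont}, the
limit $\bg^+$ has the same $A$ and $\bB$ as $\bg^0$. It has finite total mass. Its support consists
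of the $s_k$ with $k\leq0$ and of one point in each interval $(s_k,s_{k+1})$ with $k\geq1$. So
$\bg^+$ defines a peakon train of the stated form.

The measure $\bg^0$ is invariant under the reflection $s\mapsto1-s$ combined with the interchange of
components. Lemma~\ref{lem:move} applies equally to the reflected moves. Therefore the image $\bg^-$
of $\bg^+$ under this symmetry also has the same $A$ and $\bB$ as $\bg^0$. The point $s_0$ lies in
the support of $\bg^+$ but not in that of $\bg^-$, so the two trains are different.
\end{proof}

\begin{remark}
Thus the range of the spectral map on $\cM$ is known exactly, but the map is not injective, even on
infinite pure peakon trains. Bounded variation of $\theta$ is a sufficient condition for uniqueness.
We do not claim that it is necessary, nor do we describe which spectral data come from $\cMBV$.
\end{remark}

\appendix
\section{Two lemmas on entire functions}\label{app}

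\begin{lemma}\label{lem:poly}
If $D$ is entire and $|D(\la)|\leq C(1+|\la|^2/|\im\la|)$ for non-real $\la$, then $D$ is a polynomial.
\end{lemma}

\begin{proof}
On the circle $|\la|=r\geq1$ we have $|\la^2-r^2|=2r|\im\la|$, so $|(\la^2-r^2)D(\la)|\leq4Cr^3$.
By the maximum principle $|D|=O(r)$ on $|\la|\leq r/2$, and Liouville's theorem applies.
\end{proof}

The second lemma uses the following consequence of Carleman's method
(\cite[Theorems III.67 and III.68]{Tsuji}; see also \cite{Arima}). Let $\Phi$ be a non-constant entire
function, and let $G$ be a component of $\{|\Phi|>C\}$, where $C>0$. The set $G$ is unbounded. Let
$\omega(r)$ be the angular measure of $G\cap\{|\la|=r\}$, with $\omega(r)=\infty$ if $G$ contains the
whole circle. Then, for a sufficiently large fixed $r_0$,
\begin{equation}\label{eq:tsuji}
\log\log\max_{|\la|=2r}|\Phi(\la)|\geq\pi\int_{r_0}^{r}\frac{d\tau}{\tau\,\omega(\tau)}-O(1),
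\qquad r\to\infty .
\end{equation}

\begin{lemma}\label{lem:two}
Let $\Phi$ and $\tilde\Phi$ be entire of order at most $1/3$. If $\min(|\Phi|,|\tilde\Phi|)\leq C$ on
$\Omega$, then one of them is constant.
\end{lemma}

\begin{proof}
Suppose not, and choose $G$ and $\tilde G$ as above. They have no common point in $\Omega$. If one of
them contains the circle of radius $\tau$, the other misses an arc of angle $2\pi/3$, so its angular
measure is at most $4\pi/3$. Otherwise both angular measures are at most $2\pi$. In either case
\[
\frac\pi{\omega(\tau)}+\frac\pi{\tilde\omega(\tau)}\geq\frac34 .
\]
Adding the two inequalities \eqref{eq:tsuji}, we see that the sum of the orders is at least $3/4$.
This is impossible, since $3/4>2/3$.
\end{proof}

\end{document}
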